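# Complete Control of Particle Currents in Multiparticle Inertia Ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how far one spatially uniform force can control identical, noninteracting particles in a deterministic inertia ratchet. Suppose that the sinusoidally driven ratchet has two attractors with different mean velocities. Then a finite sequence of changes of the driving amplitude sends each of $N$ particles to whichever attractor is prescribed for it. The initial states need only be distinct, and the force required is bounded independently of $N$. A continuous packet can be divided between the attractors in any proportion, with arbitrarily small error. We also find all the sets of mean velocities that a common force can produce. They are exactly those whose spread does not exceed a speed $W$, which is independent of $N$ and is given by a scalar differential equation. This speed is positive precisely below an explicit damping threshold. Below the threshold there are unbiased periodic drives with coexisting attractors whose velocities differ by nearly $W$.

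&nbsp;

Ratchets turn unbiased driving into directed motion, and they serve as models of molecular motors, Josephson devices, cold atoms and particle separators [1]. When inertia is retained, the direction of motion is hard to predict even without noise. Jung, Kissner and Hänggi [2] found repeated current reversals as the drive is varied. Mateos [3] connected them with transitions from chaos to order, and Barbi and Salerno [4] with the stability of phase-locked orbits.

Larrondo, Family and Arizmendi [5] used locking as a means of control. Their simulations indicate coexisting attractors with opposite velocities. They reversed one particle by a timed change of amplitude, and they kept the current of a packet locked while the amplitude was swept. How the packet divides between the attractors was still decided by the basins at the starting amplitude. Later numerical studies controlled transport by subharmonic signals [6], by delayed feedback of each particle's own velocity [7], and by the shape of the drive [8]. Particles of different species have also been sent to different attractors [9].

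For identical particles with a common input, the closest rigorous results come from control theory. Populations of phase oscillators can be steered through the harmonics of their phase response [10], but a common input cannot change the cyclic order of identical phase oscillators. Agrachev and Sarychev [11] treated ensembles of points by Lie brackets. Agrachev and Kazandjian [12] recently proved that finite ensembles are controllable for $\dot x=f(x)+u$, with generic divergence-free $f$ on a torus of dimension two or three. Their reduction to a system without drift does not remove friction. In a ratchet, friction limits the relative motion, and strong friction is known to force a unique mean velocity [13].

Our purpose is to show that the locking mechanism of Ref. [5] allows the direction of every particle to be chosen separately, and to find the exact limit that friction sets on such control.

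Each particle obeys

$$\epsilon\ddot x+\gamma\dot x=f(x)+u(t),\qquad f=-U',\tag{1}$$

with $\epsilon,\gamma>0$. The potential $U$ is smooth and $2\pi$-periodic, and its first and second harmonics are both nonzero. The model of Ref. [5] has $f=\cos x+\mu\cos2x$ and $u=\Gamma\sin\omega t$, with period $T=2\pi/\omega$. A state is a point $p=(x \bmod 2\pi,\,v)$ with $v=\dot x$, and the mean velocity is $\lim x(t)/t$. The relevant damping condition is

$$\gamma^2<4\epsilon\kappa,\qquad \kappa=\max U''.\tag{2}$$

The largest force difference between two particles a distance $\delta$ apart is

$$M(\delta)=\max_x\,[f(x+\delta)-f(x)].$$

We shall see that under (2) the equation below has a unique positive $2\pi$-periodic solution $w(\delta)$, which defines a speed $W$:

$$\epsilon ww'+\gamma w=M(\delta),\qquad W=2\pi\Big/\int_0^{2\pi}\frac{d\delta}{w(\delta)}.\tag{3}$$

If (2) fails we put $W=0$.

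By attractors we mean disjoint, compact, asymptotically stable invariant sets of the stroboscopic map. They may be periodic or chaotic. The basin of the attractor $A_j$ for starting time $t$ is written $B_j(t)$. We prove three statements.

**a)** *Assume (2), and let $A_1,\dots,A_k$ be attractors of the drive $\Gamma\sin\omega t$. If $k\ge3$, suppose also that at some time one line $v=v_0$ meets all their basins. There is a constant $u_{\max}$ with the following property. Take any $N$, any $N$ distinct initial states, and any assignment of the particles to these attractors. Then some finite sequence of steps in $\Gamma$, ending at its original value and obeying $|\Gamma(t)\sin\omega t|\le u_{\max}$, puts every particle in its assigned basin.*

**b)** *With the same hypotheses and the same $u_{\max}$, any initial probability distribution without point masses can be divided among these basins in any proportions, with arbitrarily small error.*

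**c)** *For any $N$ distinct initial states, a locally bounded common force producing the mean velocities $V_1,\dots,V_N$ exists if and only if*

$$\max_iV_i-\min_iV_i\le W.\tag{4}$$

*Under (2), there are periodic forces of zero mean with two attracting periodic orbits whose mean velocities differ by an amount arbitrarily close to $W$.*

By c), condition (2) is automatic when two attractors have different mean velocities. For such a pair, a) and b) need no further hypothesis.

We begin with one particle seen from a shaken frame, a device also used in Ref. [12]. A *pulse* is a bounded measurable force on a finite interval $[0,L]$, and $\Phi_u$ denotes the map it induces on states. If $u=\epsilon\ddot a+\gamma\dot a+b$, then $y=x-a$ feels the force $f(y+a)+b$. Rapid shaking averages the translates of $f$ and leads to

$$\epsilon\ddot y+\gamma\dot y=g(t,y)=b(t)+\int f(y+a)\,\nu_t(da).\tag{5}$$

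Here $b$ is bounded and measurable, and $\nu_t$ is any measurable family of probability measures on $[0,2\pi]$. We call a map *admissible* if it is a composition of flow maps of (5) and translations of the $(x,v)$ plane.

Every admissible map is a limit of maps $\Phi_u$, in $C^1$ on compact sets. To see this, choose rapidly switching step functions $a_n(t)$ whose distribution of values converges weakly to $\nu_t$. Smooth them, and alter them on intervals of vanishing length so that $a_n$ and $\dot a_n$ take any desired end values. These end values supply the translations. The functions $f(y+a_n(t))+b(t)$ and their $y$-derivatives are uniformly bounded, and converge weakly in time to $g$ and its derivatives. Gronwall's inequality then gives convergence of the solutions and of their linearizations [14]. The duration is unchanged, and a translation by itself is the limit $L\to0$.

Consider next two particles. The common force cancels from their separation $\Delta=x_2-x_1$:

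$$\epsilon\ddot\Delta+\gamma\dot\Delta=f(x_1+\Delta)-f(x_1)\le M(\Delta).\tag{6}$$

If (2) fails, the order-preserving argument of Ref. [13] applies. Put $d=\Delta+2\pi n$ and $z=d+2\epsilon\dot d/\gamma$, with $n$ so large that both are initially positive. The force difference equals $q(t)d$ with $q\ge-\kappa$, and

$$\dot d=\frac{\gamma}{2\epsilon}(z-d),\qquad \dot z=-\frac{\gamma}{2\epsilon}z+\Big(\frac{\gamma}{2\epsilon}+\frac{2q}{\gamma}\Big)d.$$

The off-diagonal coefficients are nonnegative, so $d$ stays positive. Exchanging the particles shows that $\Delta$ is bounded. Since one particle can be given any mean velocity, c) follows in this case. From now on we assume (2).

The function $M$ is Lipschitz and $2\pi$-periodic. It is positive except at multiples of $2\pi$, because $f(x+\delta)-f(x)$ has zero mean and a nonzero first harmonic. Also $M(-d)/d\to\kappa$ as $d\downarrow0$. Let $\delta_*(t)$ solve

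$$\epsilon\ddot\delta_*+\gamma\dot\delta_*=M(\delta_*),\qquad \delta_*(0)=\pi,\quad\dot\delta_*(0)=0.$$

Its velocity is positive for $t>0$. Indeed, a first return to zero would require $M=0$, and an equilibrium cannot be reached in finite time.

If $\delta_*$ had a finite limit, that limit would be a multiple of $2\pi$. The remaining distance $d>0$ would obey $\epsilon\ddot d+\gamma\dot d+(\kappa+o(1))d=0$. By (2) and Sturm's comparison theorem, $de^{\gamma t/2\epsilon}$ would then have a zero, a contradiction.

Hence $\dot\delta_*=w_*(\delta_*)$, where $w_*$ solves the differential equation (3) for all $\delta>\pi$ and $0<w_*\le\max M/\gamma$. Orbits do not cross, so $w_*(\delta+2\pi n)$ increases with $n$ to a positive periodic solution $w$. For two positive solutions, $\epsilon(w_1^2-w_2^2)/2$ has derivative $-\gamma(w_1-w_2)$. Thus $w$ is unique and exponentially attracting. Integrating (3), and writing $\bar M$ for the mean of $M$, also gives the explicit bounds

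$$(\bar M/\gamma)^2-4\pi\bar M/\epsilon\le W^2\le(\bar M/\gamma)^2.$$

We can now prove that (4) is necessary. Put $E=\epsilon[\dot\Delta^2-w(\Delta)^2]/2$. Whenever $\dot\Delta>w(\Delta)$, Eqs. (3) and (6) give

$$\dot E\le-\gamma\dot\Delta(\dot\Delta-w)\le-\gamma E/\epsilon.$$

Therefore $\dot\Delta/w(\Delta)\le1+Ce^{-\gamma t/\epsilon}$, and integration yields $\Delta(t)\le Wt+C'$. This holds for every ordered pair of particles and every force.

The same comparison gives access to the attractors. We claim that under the hypotheses of a),

$$\text{some admissible map sends the line }v=0\text{ through all the }B_j(t_1),\text{ for some }t_1.\tag{7}$$

If a horizontal line meets all the basins, a translation suffices. It remains to treat two arbitrary attractors.

Take an orbit $x_j(t)$ on each. By compactness there is $\eta>0$ such that the disk of radius $\eta$ about $(x_j(t),\dot x_j(t))$ always lies in $B_j(t)$. If $|\dot\Delta|<\eta$ at some time, a horizontal line meets both basins.

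Otherwise we may label the orbits so that $\dot\Delta\ge\eta$ always, and shift $x_2$ by a multiple of $2\pi$ so that $\Delta(0)\le\pi$. Write $\dot\Delta=\hat w(\Delta)$. By (6),

$$\frac{d}{d\delta}\,\frac{\epsilon}{2}(\hat w^2-w_*^2)\le-\gamma(\hat w-w_*).$$

The difference $\hat w-w_*$ is at least $\eta$ at $\delta=\pi$. It cannot remain so, since a positive quantity would then decrease forever at a rate at least $\gamma\eta$. Hence $|\hat w-w_*|<\eta$ at some $\delta=\Delta(t_1)$.

Let $\xi(\delta)$ be the smallest $x\in[0,2\pi]$ at which $M(\delta)$ is attained. The force

$$g=f\big(y+\xi(\delta_*(t))\big)-f\big(\xi(\delta_*(t))\big)\tag{8}$$

has the form (5), and both $y=0$ and $y=\delta_*(t)$ are solutions. Run it until $\delta_*=\Delta(t_1)$, and then translate by $(x_1(t_1),\dot x_1(t_1))$. The points $(0,0)$ and $(\pi,0)$ land in the two basins, which proves (7).

We turn to an ensemble of $N$ particles. The plan is to park them on one running orbit, rearrange them there, and release them by means of (7).

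Apply a constant force $F>2\max|f|$. Every orbit enters the strip $|\gamma v-F|\le2\max|f|$, where

$$\epsilon v\,\frac{dv}{dx}=f+F-\gamma v.$$

As for (3), differences of $v^2$ decay exponentially. There is therefore a globally attracting hyperbolic cycle $c(\theta)$, with $\dot\theta=\Omega$ and $x=0$ at $\theta=0$. For large $F$ it has $\Omega=F/\gamma+O(1)$, $dv/dx=O(1/F)$ and $x(\theta)=\theta+O(1/F)$.

Each state $p$ has an asymptotic phase $\Theta(p)$, which depends smoothly on $p$ [15]. After $n$ periods $2\pi/\Omega$ the state tends to $c(\Theta(p))$ as $n\to\infty$, uniformly on compact sets. Under a force $F+h(t)$ we have exactly

$$\dot\Theta=\Omega+Z(p)h(t),\qquad Z=\epsilon^{-1}\partial_v\Theta.\tag{9}$$

Along any orbit with $h=0$, the gradient of $\Theta$ is a nonzero solution of the adjoint linearized equation. Thus $Z$ is a nontrivial solution of

$$\epsilon\ddot Z-\gamma\dot Z=f'(x(t))Z.\tag{10}$$

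On the cycle, its Fourier coefficients in $\theta$ obey

$$-(\epsilon n^2\Omega^2+i\gamma n\Omega)Z_n=[f'(x(\theta))Z]_n.$$

Summing the resulting bounds over $n\ne0$ gives $\|Z-Z_0\|_\infty=O(\Omega^{-2})\|Z\|_\infty$. The right side, divided by $Z_0$, therefore tends to the $n$th coefficient of $f'$. In particular $Z_1Z_2\ne0$ for large $F$.

For large $F$ the cycle is also nearly a horizontal line. By (7), and because the basins are open, there is then an *exit pulse* which carries a closed arc $c(I_j)$ of the cycle into $B_j(t_1)$ for each $j$. We fix an $F$ with both properties and with $\Omega/\omega$ irrational. This is possible because $\Omega$ is continuous and unbounded in $F$.

A pulse $u$ resets the phase by the circle map $H_u=\Theta\circ\Phi_u\circ c$. We wait many whole periods at force $F$ before each pulse. In this way any composition of such maps, and any uniform limit of compositions, can be imposed with arbitrary accuracy on the phases of a compact set of states. Three operations will be needed.

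The first operation separates phases. Let $K$ be a compact set of pairs of distinct states, carrying a finite measure. We show that some pulse $F+h$ with $|h|\le1$ leaves almost every pair with distinct phases.

Suppose that $p\ne\tilde p$ have equal phases. The values of $Z$ along their orbits cannot agree for all $t\ge0$. If they did, (10) would give $f'(x(t))=f'(\tilde x(t))$ for all $t$, because the zeros of $Z$ are isolated. But $x-\tilde x\to0$ modulo $2\pi$, and both particles keep crossing an interval on which $f'$ is injective. They would coincide during a time interval, which forces $p=\tilde p$.

By (9), some $h$ therefore changes the phase difference of this pair at first order. By compactness, finitely many functions $h_1,\dots,h_J$ serve all pairs in $K$ with equal phases. Take $h=\sum\beta_ih_i$, with $\beta$ in a sufficiently small ball. For every pair in $K$, the final phase difference has nonzero gradient in $\beta$ wherever it vanishes. Its zero set thus has Lebesgue measure zero, and Fubini's theorem supplies the required $\beta$.

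The second operation slides the phases. Apply $F+s\cos(n\Omega t+\alpha)$ for one period $2\pi/\Omega$. By (9),

$$H(\theta)=\theta+\frac{2\pi s}{\Omega}\,\mathrm{Re}\big(Z_ne^{i(n\theta-\alpha)}\big)+O(s^2).$$

Repeating this a number of times proportional to $1/s$, and letting $s\to0$, gives the flows of $\pm\cos n\theta\,\partial_\theta$ and $\pm\sin n\theta\,\partial_\theta$ for $n=1,2$. These fields generate all trigonometric vector fields, since

$$[e^{im\theta}\partial_\theta,e^{in\theta}\partial_\theta]=i(n-m)e^{i(m+n)\theta}\partial_\theta.$$

Trigonometric polynomials take arbitrary values at finitely many distinct points. The Rashevsky–Chow theorem [14] states that fields whose brackets span every tangent space act transitively on each connected component. Hence any $N$ distinct phases can be moved to any others with the same cyclic order. The force never exceeds $F+1$.

The third operation changes the cyclic order, and here inertia is essential. Choose $x_*$ with $U''(x_*)=\kappa$. Under the constant force $-f(x_*)$, the point $(x_*,0)$ is an equilibrium. By (2) it is a focus, with frequency $\omega_*=\sqrt{4\epsilon\kappa-\gamma^2}/(2\epsilon)$. After a time $\pi/\omega_*$ the linearized flow is a negative multiple of the identity. (Martins [16] connected orbits that turn their neighborhood over in this way with the loss of an invariant circle.)

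Translate $c(0)$ to this focus, wait for that time, and translate back. A pulse approximating this admissible map has $H'(0)<0$. We fix one and call it the *fold pulse*.

Its map $H$ has degree one. Among the preimages of a regular value different from $H(0)$ there is therefore a point $\theta_+$ with $H'(\theta_+)>0$. Slide two neighboring particles into a short arc about $0$, and all the others into a short arc about $\theta_+$. The fold pulse maps these arcs onto disjoint arcs, reversing the first and preserving the second. Exactly the two chosen neighbors are exchanged. Such exchanges generate all cyclic orders.

Statement a) now follows. We separate the $N$ phases, reorder them, and slide each into the interior of its assigned arc $I_j$. We then wait a large number of periods and apply the exit pulse. Since $\Omega/\omega$ is irrational, that number can be chosen so that the pulse ends arbitrarily close to $t_1$ modulo $T$. The condition $p\in B_j(t)$ is open in $(p,t)$, so every particle is in its assigned basin when the original drive resumes.

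The force used is bounded by the largest of $F+1$ and the bounds of the fold and exit pulses. This number $u_1$ does not depend on $N$, on the initial states or on the assignment.

To turn the force into amplitude steps, set $\Gamma(t)=0$ on short intervals around the zeros of $\sin\omega t$. Elsewhere approximate $u/\sin\omega t$ by a step function. This approximates $u$ in $L^1$ with $|\Gamma(t)\sin\omega t|\le u_1+1$. The final states depend continuously on the force in $L^1$, so a) holds with $u_{\max}=\max(u_1+1,|\Gamma|)$.

For a packet with distribution $\sigma$, let $n_1,\dots,n_k$ be the desired fractions and let $\eta>0$. Since $\sigma$ has no point masses, some compact set of distinct pairs has $\sigma\times\sigma$ measure greater than $1-\eta^2$. Apply the first operation to this set. Afterwards no single phase carries mass $\eta$ or more.

Cutting the circle at successive quantiles gives disjoint open arcs with masses at least $n_j-2\eta$, arranged in the cyclic order of the $I_j$. Inside them choose closed arcs with masses at least $n_j-3\eta$, omitting those with $n_j\le3\eta$. Slide the endpoints of the $j$th arc, in order, into the interior of $I_j$. The sliding maps are orientation-preserving homeomorphisms, so the whole arc follows.

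We carry out this procedure and the exit on a compact set of states of mass greater than $1-\eta$. The $j$th basin then receives mass at least $n_j-4\eta$, which proves b). Under the sinusoidal drive all long-time average velocities are bounded by $\max|f|/\gamma$. The misplaced particles thus affect the current only by $O(\eta)$.

It remains to show that the limit $W$ can be attained, and we first construct the attractors in c). Replace $M$ by $\rho M$, with $\rho<1$ close to $1$, and let $w_\rho$ and $W_\rho$ be the corresponding quantities in (3). Since $w$ is a hyperbolic periodic solution, $W_\rho\to W$ as $\rho\to1$.

Let $\dot\delta=w_\rho(\delta)$ with $\delta(0)=\pi$, so that $\delta$ advances by $2\pi$ in the time $P=2\pi/W_\rho$. With $\xi=\xi(\delta(t))$, put

$$\begin{aligned}g={}&\rho\,[f(y+\xi)-f(\xi)]-s\,[\sin y+\sin(y-\delta)-\sin(2y-\delta)]\\&+s'(1-\cos y)\,[1-\cos(y-\delta)].\end{aligned}\tag{11}$$

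For small $s$ and $s'$ this force has the form (5). Indeed, let $\nu_t$ have weight $\rho$ at $\xi$, and spread the remaining weight with a nearly uniform density. Because $f$ contains both harmonics, small first and second harmonics in this density produce any small first and second harmonics in $g$. The constant term goes into $b$.

Both $y=0$ and $y=\delta(t)$ solve (5) with this force. The time-$P$ map $\Psi_s$ therefore fixes $p_1=(0,0)$ and $p_2=(\pi,w_\rho(\pi))$.

Since $\xi$ is a maximizer, $f'(\xi)=f'(\xi+\delta)=M'(\delta)$ for almost every $t$. The two orbits consequently have the same linearization,

$$\epsilon\ddot\chi+\gamma\dot\chi=[\rho M'(\delta)-s(1-\cos\delta)]\chi,$$

which does not involve $s'$. For $s=0$ it has the positive periodic solution $\dot\delta$. Setting $\chi=\dot\delta\,r$ and $m=\dot\delta^{\,2}e^{\gamma t/\epsilon}$ gives

$$\epsilon\frac{d}{dt}(m\dot r)=-s\,m\,(1-\cos\delta)\,r.\tag{12}$$

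The monodromy matrix has determinant $D=e^{-\gamma P/\epsilon}$, and at $s=0$ its multipliers are $1$ and $D$. Its trace is $r_1(P)+\dot r_2(P)$, where $r_1$ and $r_2$ have initial data $(1,0)$ and $(0,1)$. For small $|s|$ both solutions are positive on $(0,P]$.

For $s>0$, Eq. (12) then gives $r_1(P)<1$ and $\dot r_2(P)<D$, so the trace is below $1+D$. For $s<0$ the inequalities are reversed. Fix a small $s>0$. Both $p_j$ are sinks of $\Psi_s$, with multipliers $0<D/\lambda<\lambda<1$. Both are saddles of $\Psi_{-s}$, with unstable multiplier $\Lambda>1$.

The parameter $s'$ removes the bias. We have $b=-\rho f(\xi)+s'(1+\frac12\cos\delta)$, whose time average $\bar b$ increases strictly with $s'$. Choose a small $s'$ for which $\bar bP/(2\pi\gamma)=-l/n$ is rational. Approximate $\Psi_s^n$, followed by a shift of $x$ through $2\pi l$, by a pulse. This pulse has

$$\int u\,dt=2\pi\gamma l+nP\bar b=0.$$

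Repeat it periodically. The two sinks persist under $C^1$ approximation, and their mean velocities are $2\pi l/(nP)$ and $2\pi l/(nP)+W_\rho$. This proves the second assertion of c).

To prescribe $N$ arbitrary velocities, we let each particle divide its time between the two orbits. Particles left in one sink would approach each other exponentially, and separating them again would take too long. We avoid this by following each contraction with an expansion. From here on $s'=0$.

By Hartman's theorem [17], a $C^2$ diffeomorphism of the plane is $C^1$-linearizable near a hyperbolic fixed point. Hence, uniformly near $p_j$,

$$\Psi_s^n(p)=p_j+\lambda^n[\ell_j(p)\,\mathbf e+o(1)].$$

Here $\mathbf e$ is the slow eigenvector, $\ell_j$ is $C^1$ with $\ell_j(p_j)=0$, and the kernel of $d\ell_j(p_j)$ is the fast eigendirection. Choose $n'$ with $1\le\lambda^n\Lambda^{n'}<\Lambda$, and call $\Psi_{-s}^{n'}\circ\Psi_s^n$ a *run*.

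For small $s$, the vector $\mathbf e$ is transverse to the stable direction of $\Psi_{-s}$. In the linearizing coordinates of that map, the unstable coordinate at the end of a run is

$$\lambda^n\Lambda^{n'}[C\ell_j(p)+o(1)],\qquad C\ne0.$$

This holds on a small neighborhood of $p_j$ that does not depend on $n$. Particles that start there with separated values of $\ell_j$ therefore finish a distance apart that is bounded below for all large $n$. The available durations $L=(n+n')P$ have bounded gaps. During a run, particles near $p_1$ advance by $O(1)$ and those near $p_2$ by $W_\rho L+O(1)$.

We must be able to load the particles with distinct values of $\ell_j$. The force (8), built with $\rho f$ in place of $f$, keeps $(0,0)$ at $p_1$ and brings $(\pi,0)$ arbitrarily close to $p_2$. For large $F$, an admissible map therefore sends the parking cycle through both neighborhoods. Apply $\Psi_s$ many times, so that the tangent of each arc approaches an eigendirection, and then apply $\Psi_0$ once.

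The derivative of $\Psi_0$ sends neither eigendirection to the fast one. For the slow direction this follows from the smallness of $s$. For the fast direction, let $r_s$ be the fast Floquet solution of (12), and let $r_0$ be the solution for $s=0$ with the same initial data. With suitable normalization both are close to $\int_t^\infty dt'/m(t')$, and so are positive on $[0,P]$. Hence

$$\epsilon\,m\,(\dot r_0r_s-r_0\dot r_s)\big|_{t=P}=s\int_0^Pm\,(1-\cos\delta)\,r_0r_s\,dt>0,$$

and their final directions differ.

Thus $\ell_j$ is nonconstant along the $j$th arc, and this remains true for an approximating pulse. Fix $N$ points with distinct values of $\ell_j$ on each arc. Let $S$ be any subset of the particles. The three operations bring any $N$ distinct states arbitrarily close to such points, with the particles in $S$ near $p_2$ and the others near $p_1$.

All long runs, realized by sufficiently accurate pulses, end in one compact set of configurations of distinct states. Each loading pulse works on an open set of configurations, so finitely many loading pulses suffice. Their durations and displacements are therefore bounded.

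Suppose now that the spread of the $V_i$ is less than $W$, and choose $\rho$ so that it is less than $W_\rho$. Every point of the unit cube is a convex combination of its vertices, so we can write

$$V_i=V_0+W_\rho\sum_{S\ni i}\alpha_S,\qquad \alpha_S\ge0,\qquad\sum_S\alpha_S=1.$$

The common drift $V_0$ is supplied during each run by adding to $a(t)$ a smoothed staircase with steps of $\pm2\pi$ that follows $V_0t$. This does not affect (5).

We proceed in rounds $j=j_0,j_0+1,\dots$, with $j_0$ large. In round $j$, for each $S$ with $\alpha_S>0$, load $S$ and make a run of duration $\alpha_Sj+O(1)$. The round lasts $j+O(1)$ and displaces particle $i$ by $V_ij+O(1)$, with intermediate excursions $O(j)$. Summing over the rounds gives

$$x_i(t)=V_it+O(\sqrt t),$$

uniformly on compact sets of distinct initial states.

If the spread equals $W$, take velocity vectors of smaller spread that converge to the given one. Pass from the protocol for each to the next at the end of a round. The error constant of the next protocol does not depend on when the change is made. Sufficiently sparse changes therefore keep the total error $o(t)$. This completes the proof of c).

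For the parameters of Ref. [5], $\mu=0.5$ and $\epsilon=1.1009$, one has $\kappa=\max(\sin x+\sin2x)\simeq1.76$. Condition (2) becomes $\gamma\lesssim2.78$, and the value $\gamma=0.1109$ used there lies well inside this range. That work reports attractors with velocities $\pm2\pi/T$ near $\Gamma=1$, and a normalized current near $-0.5$ for a wide packet of 200 particles. Given those attractors, a) makes all $2^{200}$ patterns of directions available at the same final amplitude. The normalized current can then take every value $-1,-0.99,\dots,1$. The existence of these particular attractors is a numerical finding of Ref. [5], and none of our proofs relies on it.

The protocols require knowledge of the initial states or of their distribution, and we have not estimated how the sorting time grows with $N$. The bound $u_{\max}$ need not be small. It limits the force, whereas $\Gamma(t)$ takes both signs and may be large near the zeros of $\sin\omega t$. The forces that realize arbitrary velocities in (4) need not be unbiased or uniformly bounded. We do not know whether the common-line hypothesis can be dropped for three or more attractors.

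To summarize, one common force can give identical particles different mean velocities exactly when $\gamma^2<4\epsilon\max U''$. The only constraint on those velocities is the two-particle bound $W$, however many particles are present. Whenever a sinusoidal drive has two attractors with different velocities, a temporary modulation of its amplitude can choose between them for each particle separately, and the unmodulated drive then maintains the choice.

&nbsp;

[1] P. Reimann, Phys. Rep. **361**, 57 (2002); P. Hänggi and F. Marchesoni, Rev. Mod. Phys. **81**, 387 (2009).

[2] P. Jung, J. G. Kissner and P. Hänggi, Phys. Rev. Lett. **76**, 3436 (1996).

[3] J. L. Mateos, Phys. Rev. Lett. **84**, 258 (2000).

[4] M. Barbi and M. Salerno, Phys. Rev. E **62**, 1988 (2000).

[5] H. A. Larrondo, F. Family and C. M. Arizmendi, *Control of current reversal in single and multiparticle inertia ratchets*, arXiv:cond-mat/0109191.

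[6] M. Barbi and M. Salerno, Phys. Rev. E **63**, 066212 (2001).

[7] W.-S. Son, J.-W. Ryu, D.-U. Hwang, S.-Y. Lee, Y.-J. Park and C.-M. Kim, arXiv:nlin/0612039.

[8] B. S. Dandogbessi, O. Akin-Ojo and A. Kenfack, arXiv:1309.3475.

[9] A. K. Mukhopadhyay, B. Liebchen and P. Schmelcher, arXiv:1710.04637.

[10] K. Kuritz, S. Zeng and F. Allgöwer, IEEE Control Syst. Lett. **3**, 296 (2019); B. Monga and J. Moehlis, arXiv:1811.10562.

[11] A. Agrachev and A. Sarychev, SIAM J. Control Optim. **58**, 1579 (2020).

[12] A. Agrachev and B. Kazandjian, arXiv:2601.16939.

[13] M. Qian, W. Shen and J. Zhang, J. Differential Equations **71**, 315 (1988); M. Levi, Phys. Rev. A **37**, 927 (1988); C. Baesens and R. S. MacKay, Nonlinearity **17**, 567 (2004).

[14] A. A. Agrachev and Yu. L. Sachkov, *Control Theory from the Geometric Viewpoint* (Springer, 2004), Chaps. 5 and 8.

[15] J. Guckenheimer, J. Math. Biol. **1**, 259 (1975).

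[16] R. Martins, J. Differential Equations **212**, 351 (2005).

[17] P. Hartman, Bol. Soc. Mat. Mexicana **5**, 220 (1960).
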